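\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\io}{\iota}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{An exact criterion for the cellularity of tabular algebras}
\author{Claude}
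\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a finite rank tabular algebra with trace is cellular
with respect to an arbitrary involution, for a class of coefficient rings
that includes all principal ideal domains of characteristic zero. The
hypergroups must be standardly based, and the involution must satisfy one
numerical equation; no compatibility between the two is required. This
improves a sufficient condition of Green and Martin, whose converse we also
prove. Over a principal ideal domain of real numbers, such an algebra is
cellular if and only if its hypergroups are. We show that this is false over
the complex numbers.
\end{abstract}

\maketitle

\section*{Introduction}

A cellular algebra, in the sense of Graham and Lehrer \cite{GL}, has a basis
on which multiplication is triangular, together with an involution that
transposes this basis. The natural basis of an algebra often has only a
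coarser structure. Green's tabular algebras \cite{G1} are
$\Z[v,v^{-1}]$-algebras filtered by layers, each of which consists of the
$M(\la)\times M(\la)$ matrices over a hypergroup $\Gamma(\la)$. Brauer
algebras, Jones' annular algebras and decorated Temperley--Lieb algebras are
of this kind, and they all lie in the subclass of tabular algebras
``with trace''.

Green and Martin \cite[Theorem 2.2.1]{GM} gave a sufficient condition for a
tabular algebra $A$ to become cellular after tensoring with a ring $R$. One
needs an involution that permutes the tabular basis, acting separately on
the sets $M(\la)$ and on the hypergroups, and one needs cell data for the
algebras $R\ot\Gamma(\la)$ that are adapted to the induced involutions.

In this paper we replace their condition by one that is necessary and
sufficient, and that applies to every involution. Let $\nu(\Gamma)$ be the
sum of the degrees of the irreducible complex characters of $\Gamma$. For a
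principal ideal domain $R$ of characteristic zero, our main result
(Theorem \ref{main}) reads as follows.

\medskip
\emph{Let $A$ be a tabular algebra with trace, of finite rank, and let $\io$
be any $R[v,v^{-1}]$-linear involution of $R\ot A$. Then $R\ot A$ is
cellular with respect to $\io$ if and only if every $R\ot\Gamma(\la)$ is
standardly based and the trace of the linear map $\io$ is}
\[
\sum_\la |M(\la)|\,\nu(\Gamma(\la)).
\]

``Standardly based'' is Du and Rui's version of cellularity without an
involution \cite{DR}. Thus the first condition does not involve $\io$, and
the second does not involve any cell data. The involution may depend on $v$,
and it is not assumed to preserve the basis or the layers. Sufficiency
extends to tabular algebras without trace if the involution respects the
layers (Theorem \ref{notrace}). For the involutions considered in \cite{GM},
we obtain an exact criterion over every connected ring that is torsion-free
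or contains an infinite field (Theorem \ref{converse}).

One would most like to say that $R\ot A$ is cellular, for some involution,
exactly when its hypergroups are. We settle this in \S3. It is true for
principal ideal domains $R\subseteq\RR$, and in particular for $\Z$
(Corollary \ref{real}). It is false as soon as $R$ contains a root of unity
of order at least three. Indeed, no condition on the hypergroups alone that
is weaker than Green's original one \cite[Theorem 2.1.1]{G1} can guarantee
cellularity (Theorem \ref{optimal}). In \S4 we apply the criterion to
decorated Temperley--Lieb algebras.

\section*{Inflations and Involutions}

The passage from cell data on the layers to a cell datum on the whole
algebra has been formalized several times. Besides \cite{G1,GM}, there are
the iterated inflations of K\"onig and Xi \cite{KX2}, revisited by R.~Green
and Paget \cite{GP}; the theorems of East \cite{E}, Wilcox \cite{W} and Guo
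and Xi \cite{GX} on semigroup algebras and their twists; and the sandwich
cellular algebras of Tubbenhauer and Vaz \cite{TV}. These results start from
an involution that is already matched with cell data on the layers. A
converse for sandwich cellular algebras is stated in \cite[\S2A]{T}, with a
reference to \cite[Proposition 2.9]{TV}. Example \ref{needtrace} shows that
such a converse needs a nondegeneracy hypothesis.

Standard bases for diagram algebras were studied by Coulembier and Zhang
\cite{CZ}, and Bellamy and Thiel \cite{BT} turned standard bases into
cellular ones for endomorphism algebras of tilting objects. Our numerical
condition is the classical Frobenius--Schur count; see \cite{Ge2} for a
version that covers based rings. The idea of building a cell basis from
symmetric forms on the representations of an asymptotic ring comes from
Geck's work on Hecke algebras \cite{Ge1}.

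Two steps are needed beyond these ideas. We show that the Frobenius--Schur
count controls the involution integrally, with no prime inverted (\S1.2). We
also show that standard bases and cell bases descend from $R[v,g^{-1}]$ to
$R$ when $g$ is monic (\S1.3). Specializing $v$ does not achieve this, since
$g$ need not take any unit value on $R$. We use instead a theorem of
\v{C}esnavi\v{c}ius and Fedorov \cite{CF}.

\section{Standard bases and involutions}

Rings of scalars are commutative and nonzero. Algebras are associative,
unital and free of finite rank. An \emph{involution} is a linear
anti-automorphism whose square is the identity. A ring is
\emph{torsion-free} if its additive group is, and \emph{connected} if its
only idempotents are $0$ and $1$.

A \emph{fibre} of a $k$-algebra $H$ is an algebra $F\ot_kH$, where $k\to F$
is a homomorphism to an algebraically closed field \emph{of characteristic
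zero}. If $k$ is torsion-free, then fibres exist, and
\begin{equation}\label{idem}
\text{commuting idempotents of $H$ that agree in every fibre are equal.}
\end{equation}
Indeed, their difference $x$ has nilpotent coordinates in $\Q\ot k$. So $x$
is nilpotent, and $x^3=x$.

\subsection{Standardly based and cellular algebras}

\begin{definition}
A \emph{standard chain} of a $k$-algebra $H$ is a chain of ideals
$0=J_0\subset\dots\subset J_m=H$ for which there are bimodule isomorphisms
\[
J_i/J_{i-1}\cong\Delta_i\ot_k\nabla_i .
\]
Here $\Delta_i$ is a left module, $\nabla_i$ is a right module, and both are
free of finite positive rank over $k$. If such a chain exists, $H$ is
\emph{standardly based}. A \emph{standard basis} consists of lifts
$c^i_{st}\in J_i$ of the elements $x_s\ot y_t$, for bases $(x_s)$ of
$\Delta_i$ and $(y_t)$ of $\nabla_i$.

The algebra is \emph{cellular} with respect to an involution $\io$ if it has
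a standard basis in which $s$ and $t$ range over the same set for each $i$,
and $\io(c^i_{st})=c^i_{ts}$. We call this a \emph{cell basis}.
\end{definition}

These are the definitions of \cite{DR} and \cite{GL}, with the poset refined
to a total order. The next lemma is standard; compare
\cite[Proposition 4.3]{KX1}.

\begin{lemma}\label{corner}
Let $e\neq0$ be an idempotent of a standardly based $k$-algebra $H$. Suppose
that $e$ is central and $k$ is connected, or that all finitely generated
projective $k$-modules are free. Then $eHe$ is standardly based. If $H$ is
cellular with respect to $\io$ and $\io(e)=e$, then so is $eHe$.
\end{lemma}

\begin{proof}
In the first case $e\ot1=1\ot e$ on $\Delta_i\ot\nabla_i$, so $e$ acts on
both modules by the same scalar, which is $0$ or $1$. In either case we can
therefore change the bases $(x_s)$ and $(y_t)$ so that $e$ fixes or kills
each basis vector. For a cell basis we use the same change of basis on both
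sides. The elements $ec^i_{st}e$ with $ex_s=x_s$ and $y_te=y_t$ form the
required basis.
\end{proof}

\begin{lemma}\label{split}
Let $K\supseteq\Q$ be a ring, and let $H$ be a $K$-algebra with semisimple
fibres and a standard chain. Then the maps
\[
H\to\prod_i\End_K(\Delta_i),\qquad
H\to\prod_i\End_K(\nabla_i)^{\mathrm{op}}
\]
are isomorphisms, and each carries $J_i$ onto the product of the first $i$
factors.
\end{lemma}

\begin{proof}
In a fibre, $J_i/J_{i-1}\cong\bigoplus_{V\in X_i}V\ot V^*$, where the sets
$X_i$ partition the simple modules. This bimodule has the form
$\Delta_i\ot\nabla_i$ only if $X_i=\{V\}$, $\Delta_i\cong V$ and
$\nabla_i\cong V^*$. So the two maps are isomorphisms over every residue
field of $K$. As they are maps between free modules of finite rank, they are
isomorphisms. The ideal $J_i$ annihilates $\Delta_j$ and $\nabla_j$ for
$j>i$, so it maps into the product of the first $i$ factors. It is a direct
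summand of the same rank, and hence maps onto this product.
\end{proof}

Let $\io:H\to H$ be linear with $\io^2=1$. We say that $\io$
\emph{transposes} a standard chain if it preserves each $J_i$, and the
modules, isomorphisms and bases can be chosen so that it induces
$x_s\ot y_t\mapsto x_t\ot y_s$ on each quotient. For an involution, this is
cellularity in the weak sense of Goodman and Graber \cite{GG}.

\begin{lemma}\label{lift}
If $k$ is torsion-free and $\io$ transposes a standard chain, then there is
a standard basis with $\io(c^i_{st})=c^i_{ts}$.
\end{lemma}

\begin{proof}
Suppose that such a basis has been found for $J_{i-1}$. Choose lifts
$c^i_{st}$ for $s<t$, and put $c^i_{ts}=\io(c^i_{st})$. Let $c$ be a lift of
$x_s\ot y_s$. Then $w=c-\io(c)$ lies in $J_{i-1}$ and $\io(w)=-w$. Since $k$
has no $2$-torsion, $w$ has coefficient zero on each fixed basis element of
$J_{i-1}$. It has opposite coefficients on each interchanged pair. Hence
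$w=z-\io(z)$ for some $z\in J_{i-1}$, and we put $c^i_{ss}=c-z$.
\end{proof}

\subsection{Reversals}

An involution of a tabular algebra need not induce involutions of the matrix
rings that form its layers. It induces maps of the following kind.

\begin{definition}
A \emph{reversal} of $H$ is a linear map $\io:H\to H$ such that $\io^2=1$,
the element $u=\io(1)$ is a unit, and $\io(xy)=\io(y)u^{-1}\io(x)$ for all
$x,y\in H$.
\end{definition}

For a reversal $\io$, the map $\ka(x)=u^{-1}\io(x)$ is an anti-automorphism,
and
\begin{equation}\label{rev}
\io(xy)=\io(y)\ka(x).
\end{equation}
Involutions are the reversals with $u=1$.

\begin{lemma}\label{FS}
Let $\io$ be a reversal of $\prod_iM_{d_i}(F)$, where $F$ is a field of
characteristic zero. Then $\tr\io$ is an integer that is at most
$\sum_id_i$. Equality holds if and only if $\io$ preserves every factor and
has trace $d_i$ on the $i$-th one. In that case $\ka$ fixes the centre
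pointwise.
\end{lemma}

\begin{proof}
The maps $\io$ and $\ka$ induce the same permutation of the factors, and a
factor that is moved contributes nothing to the trace. On a stable factor
$M_d(F)$, the Skolem--Noether theorem gives $\io(x)=px^\tp q$ with $p$ and
$q$ invertible. The equation $\io^2=1$ says that $pq^\tp=c$ and
$p^\tp q=c^{-1}$ for a scalar $c$. Hence $q=c(p^\tp)^{-1}$ and $c=\pm1$. Now
$\io(x)p^\tp=c(xp^\tp)^\tp$, so $\io$ is conjugate to $c$ times
transposition and has trace $cd$. All the assertions follow.
\end{proof}

\begin{proposition}\label{symm}
Let $k$ be a torsion-free ring such that $\Pic(k)$ has no element of order
two. Let $H$ be a $k$-algebra with semisimple fibres and a standard chain.
If $\io$ is a reversal of $H$ that attains the bound of Lemma \ref{FS} in
every fibre, then $\io$ transposes the chain.
\end{proposition}

\begin{proof}
Put $K=\Q\ot k$. By Lemma \ref{FS} and \eqref{idem}, $\ka$ fixes the
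identity of each factor of $K\ot H$ in Lemma \ref{split}. So $\io$ preserves
$K\ot J_i$. It therefore preserves $J_i=H\cap(K\ot J_i)$.

Fix $i$ and write $L=J_i/J_{i-1}=\Delta\ot\nabla$. By Lemma \ref{split}, the
left multiplications on $K\ot L$ form the algebra $\End_K(K\ot\Delta)\ot1$,
and the right multiplications form $1\ot\End_K(K\ot\nabla)$. Conjugation by
$\io$ interchanges these algebras, by \eqref{rev}. Intersecting them with
$\End_k(L)$, we obtain an algebra isomorphism
\[
\psi:\End_k(\Delta)\to\End_k(\nabla),\qquad
\io\circ(f\ot1)\circ\io=1\ot\psi(f).
\]
By Morita theory there is an invertible $k$-module $I$ and an isomorphism
$\nabla\cong\Delta\ot I$ under which $\psi(f)$ becomes $f\ot1$.

Both $\Delta$ and $\Delta\ot I$ are free, of rank $d$ say. Taking
determinants gives $I^{\ot d}\cong k$. So $I$ has finite order, and by
hypothesis this order is an odd number $2j-1$. Put $N=I^{\ot j}$. Then
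$N^{\ot2}\cong I$, and $\Delta\ot N$ is free because
$\Delta\ot I\cong\Delta$ as $k$-modules. Replace $\Delta$ by $\Delta\ot N$,
and $\nabla$ by $\nabla\ot N^{-1}$. This does not change the bimodule $L$,
and we may now identify $\nabla$ with $\Delta$ as a $k$-module in such a way
that $\psi$ is the identity.

The composite of $\io$ with the flip $x\ot y\mapsto y\ot x$ then commutes
with all the operators $f\ot1$ and $1\ot f$. So it is a scalar $c\in k$, and
$c^2=1$. The trace of $\io$ on $L$ is $cd$, so $c=1$ in every fibre by
Lemma \ref{FS}. Applying \eqref{idem} to the idempotents $(1-c)/2$ and $0$
of $K$, we find that $c=1$.
\end{proof}

\subsection{Descent}

If $R$ is a ring and $g\in R[v]$ is monic, we write $R_g=R[v,g^{-1}]$. This
$R$-algebra is faithfully flat and finitely presented. The map
$\Spec R_g\to\Spec R$ is open and surjective, and the preimage of each point
is connected. Hence
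\begin{equation}\label{const}
\text{every idempotent of $R_g$ lies in $R$.}
\end{equation}

We use the following special case of \cite[Theorem 4.2]{CF}, which treats
all reductive groups whose adjoint group is totally isotropic.

\begin{theorem}[\v{C}esnavi\v{c}ius--Fedorov]\label{CFthm}
Let $G$ be a split reductive group over a ring $R$. If a $G$-torsor over
$\mathbb P^1_R$ is trivial along one of the sections $0$ and $\infty$, then
it is trivial along the other.
\end{theorem}

\begin{corollary}\label{torsor}
For such a group $G$, a $G$-torsor $X$ over $R$ that has an $R_g$-point has
an $R$-point.
\end{corollary}

\begin{proof}
The zero locus of $g$ is closed in $\mathbb P^1_R$ and does not meet
$\infty$. Let $U$ be its complement. Glue the pullback of $X$ to $U$ and the
trivial torsor on $\mathbb A^1_R$ along $U\cap\mathbb A^1_R=\Spec R_g$. The
resulting torsor is trivial at $0$ and is $X$ at $\infty$.
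\end{proof}

\begin{proposition}\label{descent}
Let $R$ be torsion-free, let $g\in R[v]$ be monic, and let $H$ be an
$R$-algebra with semisimple fibres.
\begin{enumerate}
\item[(a)] If $R_g\ot H$ is standardly based, then so is $H$.
\item[(b)] If $\io$ is an involution of $H$ and $R_g\ot H$ is cellular with
respect to $\io$, then so is $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first descend the given chain $(J_i)$ of $R_g\ot H$. Put $K=\Q\ot R_g$.
By Lemma \ref{split}, $\Q\ot J_i$ is generated by a central idempotent
$\ep_i$ of $K\ot H$. The centre of $K\ot H$ is $Z_g$, where $Z$ is the
centre of $\Q\ot H$. So $\ep_i\in Z$ by \eqref{const}. Let $I_i$ be the
kernel of the map
\[
H\to\Q\ot H,\qquad x\mapsto(1-\ep_i)x.
\]
By flatness, $R_g\ot I_i=(R_g\ot H)\cap(\Q\ot J_i)=J_i$. In case (b), the
ideal $I_i=H\cap J_i$ is stable under $\io$.

Fix $i$ and put $L=I_i/I_{i-1}$. Then $R_g\ot L\cong\Delta\ot\nabla$, where
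$\Delta$ and $\nabla$ are free, and of the same rank $d$ by
Lemma \ref{split}. By faithful flatness, $L$ is finitely generated and
projective. Let $O$ be the algebra of those $R$-endomorphisms of $L$ that
are given by left multiplication by an element of $\Q\ot H$. Flat base
change commutes with images and finite intersections, so Lemma \ref{split}
gives
\[
R_g\ot O=\End_{R_g}(\Delta)\ot1 .
\]
Thus the pair $(L,O)$ becomes isomorphic over $R_g$ to the pair
$(R^d\ot R^d,\ M_d(R)\ot1)$. In case (b), the cell basis provides such an
isomorphism under which $\io$ corresponds to the flip.

Over any ring, an automorphism of the second pair induces an automorphism of
$M_d$, and this is locally inner. So the automorphism is locally of the form
$p\ot q$. It commutes with the flip exactly when $q$ is a scalar multiple of
$p$. The automorphism groups in cases (a) and (b) are therefore
\[
G=(GL_d\times GL_d)/\mathbb G_m\qquad\text{and}\qquad
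G=(GL_d\times\mathbb G_m)/\mathbb G_m\cong GL_d/\mu_2 .
\]
Both are split reductive. The isomorphisms between the two pairs (matching
$\io$ with the flip, in case (b)) form an fppf $G$-torsor over $R$ that has
an $R_g$-point. By Corollary \ref{torsor}, it has an $R$-point.

We may thus identify $L$ with $R^d\ot R^d$ so that $O=M_d(R)\ot1$, and so
that $\io$ is the flip in case (b). Left multiplications by elements of $H$
lie in $O$. Right multiplications commute with $O$, so they lie in
$1\ot M_d(R)$. This shows that $(I_i)$ is a standard chain. In case (b) it
is transposed by $\io$, and Lemma \ref{lift} applies.
\end{proof}

\section{Tabular algebras}

\subsection{Definition}

We restate the definitions of \cite{G1,GM} in matrix notation, for finite
rank only.

A \emph{hypergroup} is a ring $\Gamma$ with a finite $\Z$-basis $B\ni1$,
nonnegative structure constants, and an involution $x\mapsto\bar x$
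permuting $B$, such that for $b,b',b''\in B$ the coefficient of $b''$ in
$bb'$ equals that of $b$ in $b''\overline{b'}$. The coefficient $t(x)$ of
$1$ in $x$ satisfies $t(xy)=t(yx)$, and $t(x\bar x)$ is the sum of the
squares of the coordinates of $x$. Hence
\begin{equation}\label{pos}
x\bar x\neq0\quad\text{for all nonzero }x\in\RR\ot\Gamma .
\end{equation}
The algebra $\RR\ot\Gamma$ is semisimple \cite[Proposition 1.1.6]{G1}, so
all fibres of $\Gamma$ are semisimple.

\begin{definition}
Let $\A=\Z[v,v^{-1}]$ and let $\Lambda$ be a finite poset. For
$\la\in\Lambda$, let $(\Gamma(\la),B(\la))$ be a hypergroup and let $M(\la)$
be a finite nonempty set. Let $E_\la$ be the ring of $M(\la)\times M(\la)$
matrices over $\Gamma(\la)$, with matrix units $e_{ST}$ and involution
$X^*=\overline X^{\,\tp}$. An $\A$-algebra $A$ is \emph{tabular} with these
data if the following axioms hold.
\begin{enumerate}
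\item[(A1)] There are linear maps $C_\la:\A\ot E_\la\to A$ such that the
elements $C^b_{S,T}=C_\la(be_{ST})$, for $\la\in\Lambda$, $b\in B(\la)$ and
$S,T\in M(\la)$, form a basis. The basis contains a set of orthogonal
idempotents such that each basis element is fixed by one of them on the left
and by one on the right.
\item[(A2)] The rule $C_\la(X)^*=C_\la(X^*)$ defines an involution of $A$.
\item[(A3)] For each $a\in A$ there is $r_\la(a)\in\A\ot E_\la$ such that
$aC_\la(X)\equiv C_\la(r_\la(a)X)$ for all $X$, modulo the span $A(<\la)$ of
the images of the $C_\mu$ with $\mu<\la$.
\end{enumerate}
For a basis element $Z$, let $\mathbf a(Z)$ be the largest degree in $v$ of
the coefficient of $Z$ in a product of two basis elements. We say that $A$
is tabular \emph{with trace} if two further axioms hold.
\begin{enumerate}
\item[(A4)] The coefficient of $Z$ in $C^b_{S,T}C^{b'}_{U,V}$ has degree
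$\mathbf a(Z)$ exactly when all three elements belong to the same $\la$,
$T=U$, and $Z=C^{b''}_{S,V}$ with $b''$ occurring in $bb'$. If also
$b=b'=b''=1$, its leading coefficient is $1$.
\item[(A5)] There is a $*$-invariant linear map $\tau:A\to\A$ with
$\tau(xy)=\tau(yx)$ such that, for $Z=C^b_{S,T}$ and modulo
$v^{-1}\Z[v^{-1}]$, the value $\tau(v^{\mathbf a(Z)}Z)$ is $1$ if $S=T$ and
$b=1$, and is $0$ otherwise.
\end{enumerate}
\end{definition}

Given a ring $R$, we write $k=R[v,v^{-1}]$, and we regard $A_R=R\ot_\Z A$ as
a $k$-algebra. For $H=\Gamma(\la)$ or $H=E_\la$, let $\nu(H)$ be the sum of
the dimensions of the simple $\CC\ot H$-modules. We put
\[
\nu(A)=\sum_\la\nu(E_\la)=\sum_\la|M(\la)|\,\nu(\Gamma(\la)).
\]

The spans $A(<\la)$ and $A(\le\la)$ are ideals, and $C_\la$ identifies their
quotient, the \emph{layer} at $\la$, with $\A\ot E_\la$. The algebra $A$
acts on the layer from the left through the homomorphism $r_\la$, and from
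the right through the homomorphism $r'_\la(a)=r_\la(a^*)^*$. In particular
$r_\la(C_\la(X))Y=Xr'_\la(C_\la(Y))$. With $\Phi_\la=r'_\la(C_\la(1))$, this
gives
\begin{equation}\label{gram}
r_\la(C_\la(X))=X\Phi_\la,\qquad
C_\la(X)C_\la(Y)\equiv C_\la(X\Phi_\la Y)\mod A(<\la).
\end{equation}

Suppose that a standard chain is given in each $k\ot E_\la$. Refine
$\Lambda$ to a total order, and insert these chains into the resulting
filtration of $A_R$. Pulling back the modules along $r_\la$ and $r'_\la$, we
see that the result is a standard chain of $A_R$. We call it the
\emph{inflated chain}.

The following is an integral form of \cite[Theorem 3.2.4]{G1}.

\begin{lemma}\label{asymp}
Let $A$ be tabular with trace. There is a monic $g\in v\Z[v]$ such that, for
every ring $R$, each $\Phi_\la$ is invertible over $R_g$ and
\[
(r_\la):R_g\ot_\A A\longrightarrow\prod_\la R_g\ot E_\la
\]
is an isomorphism of algebras. It carries $R_g\ot A(\le\la)$ onto the
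product of the factors indexed by $\mu\le\la$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.2.3 and Proposition 2.3.1]{G1}, the function $\mathbf a$
has a constant value $a$ on the basis elements belonging to $\la$, and
$v^{-a}\Phi_\la\in1+v^{-1}\Z[v^{-1}]\ot E_\la$. So right multiplication by
$\Phi_\la$ has a determinant with leading coefficient $1$. Let $g$ be the
product of these determinants and a large power of $v$.

Since $A(\le\mu)$ is an ideal, $r_\la\circ C_\mu=0$ unless $\la\le\mu$. The
map $(r_\la)$ is therefore block triangular, and its diagonal blocks are
invertible by \eqref{gram}.
\end{proof}

We fix such a $g$, and note that $k\subseteq R_g$. Let
$\ep_\la\in R_g\ot A$ be the identity of the factor indexed by $\la$.

\subsection{The main result}

Let $A$ be a tabular algebra and let $\io$ be a $k$-linear involution of
$A_R$. Consider the following conditions.
\begin{enumerate}
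\item[(I)] For every $\la$, the $R$-algebra $R\ot E_\la$ is standardly
based.
\item[(II)] $\tr\io=\nu(A)$.
\end{enumerate}
A standard basis $c^i_{st}$ of $R\ot\Gamma(\la)$ gives a standard basis
$c^i_{st}e_{ST}$ of $R\ot E_\la$. If finitely generated projective
$R$-modules are free, then Lemma \ref{corner} shows that (I) holds exactly
when every $R\ot\Gamma(\la)$ is standardly based.

\begin{theorem}\label{main}
Let $A$ be a tabular algebra with trace, let $R$ be a connected torsion-free
ring, and let $\io$ be any $k$-linear involution of $A_R$.
\begin{enumerate}
\item[(a)] $A_R$ is standardly based if and only if \textup{(I)} holds.
\item[(b)] If $A_R$ is cellular with respect to $\io$, then \textup{(I)} and
\textup{(II)} hold.
\item[(c)] If $\Pic(k)$ has no element of order two, then $A_R$ is cellular
with respect to $\io$ if and only if \textup{(I)} and \textup{(II)} hold.
\end{enumerate}
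\end{theorem}

The hypothesis in (c) is satisfied by unique factorization domains and by
Dedekind domains of odd class number. We prove sufficiency first, in a form
that does not need the trace. Call $\io$ \emph{layered} if it preserves each
$A_R(\le\la)$ and the induced map $\io_\la$ on each layer is a reversal of
$k\ot E_\la$.

\begin{theorem}\label{notrace}
Let $A$ be any tabular algebra. Let $R$ be torsion-free, and suppose that
$\Pic(k)$ has no element of order two. If $\io$ is layered and \textup{(I)}
and \textup{(II)} hold, then $A_R$ is cellular with respect to $\io$. Any
choice of standard chains in the $R\ot E_\la$ inflates to the chain of a
cell basis.
\end{theorem}

\begin{proof}
We have $\tr\io=\sum_\la\tr\io_\la$. In every fibre, $\tr\io_\la$ is an
integer that is at most $\nu(E_\la)$, by Lemma \ref{FS}. So (II) forces
equality for each $\la$. By Proposition \ref{symm}, $\io_\la$ transposes the
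chosen chain of $k\ot E_\la$. Hence $\io$ transposes the inflated chain, and
Lemma \ref{lift} provides a cell basis.
\end{proof}

\begin{lemma}\label{layered}
Let $A$ be tabular with trace and let $R$ be torsion-free. An involution
$\io$ satisfying \textup{(II)} fixes every $\ep_\la$ and is layered.
\end{lemma}

\begin{proof}
By Lemma \ref{asymp}, $\io$ attains the bound of Lemma \ref{FS} in every
fibre of $R_g\ot A$. So $\io(\ep_\la)=\ep_\la$ by \eqref{idem}. It follows
that $\io$ preserves $R_g\ot A(\le\la)$, and hence also the intersection
$A_R(\le\la)$ of this ideal with $A_R$.

Write $\Phi=\Phi_\la$. By \eqref{gram},
$\io_\la(X\Phi Y)=\io_\la(Y)\Phi\,\io_\la(X)$. Working over $R_g$, we deduce
that
\[
\io_\la(XY)=\io_\la(Y)\ka(X),\qquad\text{where }
\ka(X)=\Phi\,\io_\la(X\Phi^{-1}).
\]
Put $u=\io_\la(1)$, so that $\io_\la(u)=1$. Taking $Y=u$ gives
$\ka(X)=\io_\la(Xu)$, so $\ka$ preserves $k\ot E_\la$. Taking $Y=1$ gives
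$\io_\la(X)=u\ka(X)$, and in particular $u\ka(u)=1$. An element with a
one-sided inverse in an algebra of finite rank is a unit. So $u$ is a unit
of $k\ot E_\la$ and $\ka(X)=u^{-1}\io_\la(X)$, which shows that $\io_\la$ is
a reversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (I) holds, the inflated chain is a standard chain of $A_R$. Conversely,
if $A_R$ is standardly based, then so is $R_g\ot A$. The ring $R_g$ is
connected by \eqref{const}. Lemmas \ref{asymp} and \ref{corner} show that
$R_g\ot E_\la$ is standardly based, and Proposition \ref{descent}(a) gives
(I). This proves (a).

If $A_R$ has a cell basis for $\io$, then $\tr\io$ is the number of basis
elements $c^i_{ss}$, which is the sum of the ranks of the $\Delta_i$.
Applying Lemma \ref{split} to a fibre of $R_g\ot A$, we see that this sum is
$\nu(A)$. Together with (a), this proves (b).

Part (c) follows from (b), Lemma \ref{layered} and Theorem \ref{notrace}.
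\end{proof}

\begin{remark}
If $\io$ permutes the tabular basis, in any manner, then (II) says that it
fixes exactly $\nu(A)$ basis elements.
\end{remark}

\begin{remark}
The proof of Theorem \ref{notrace} works over each local ring of $k$, where
the Picard group is trivial. So in Theorem \ref{main}, with no hypothesis on
$\Pic(k)$, conditions (I) and (II) make $A_R$ cellular over all these local
rings. It is then cellular over every field to which $k$ maps, including
fields of characteristic two.
\end{remark}

\subsection{The converse of the Green--Martin theorem}

Let $A$ be a tabular algebra and let $R$ be any ring. As in
\cite[Theorem 2.2.1]{GM}, let $\alpha$ be an automorphism of $A_R$ with
$\alpha^2=1$ and
\[
\alpha(C^b_{S,T})=C^{f_\la(b)}_{\sigma_\la(S),\sigma_\la(T)},
\]
where $\sigma_\la$ is a permutation of $M(\la)$ and $f_\la$ is an
automorphism of $\Gamma(\la)$ that permutes $B(\la)$. Since $\bar b$ is the
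only basis element $b'$ with $t(bb')\neq0$, the map $f_\la$ commutes with
the hypergroup involution. Their composite $\overline{f_\la}$ is thus an
involution, and so is $*\circ\alpha$. For $X\in E_\la$, let $X^\dagger$ be
the result of applying $\overline{f_\la}$ to the entries of $X^\tp$.

\begin{theorem}\label{converse}
Consider the following statements.
\begin{enumerate}
\item[(a)] Every $R\ot\Gamma(\la)$ is cellular with respect to
$\overline{f_\la}$.
\item[(b)] Every $R\ot E_\la$ is cellular with respect to $\dagger$.
\item[(c)] $A_R$ is cellular with respect to $*\circ\alpha$.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}, and \textup{(b)} implies
\textup{(c)}.

Suppose that $A$ is tabular with trace, that $R$ is connected, and that $R$
is torsion-free or contains an infinite field. Then \textup{(b)} and
\textup{(c)} are equivalent. If moreover finitely generated projective
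$R$-modules are free, then all three statements are equivalent.
\end{theorem}

The implication from (a) to (c) is the theorem of Green and Martin.

\begin{proof}
A cell basis $c^i_{st}$ as in (a) gives a cell basis $c^i_{st}e_{ST}$ as in
(b). When projective modules are free, (b) implies (a) by Lemma
\ref{corner}, applied to an idempotent $e_{SS}$.

Let $P=P^\tp=P^{-1}$ be the permutation matrix of $\sigma_\la$, and put
$X^\sharp=PX^\dagger P$. Then $(XP)^\dagger=X^\sharp P$. So right
multiplication by $P$ interchanges cell bases for $\sharp$ and cell bases
for $\dagger$, and we may use $\sharp$ in (b). The involution $*\circ\alpha$
sends $C_\la(X)$ to $C_\la(X^\sharp)$. Hence the images under the $C_\la$ of
cell bases for $\sharp$ form a cell basis for the inflated chain, and (b)
implies (c).

Now assume (c) and the additional hypotheses. The involution $*\circ\alpha$
preserves the ideals $A_R(\le\la)$ and $A_R(<\la)$, so it fixes $\ep_\la$.
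By Lemma \ref{corner}, $\ep_\la(R_g\ot A)$ is cellular. By Lemma
\ref{asymp}, this algebra with involution is isomorphic to the layer at
$\la$, that is, to $R_g\ot E_\la$ with the product $X\Phi_\la Y$ and the
involution $\sharp$. Since $\Phi_\la$ is invertible, this product and the
ordinary one have the same sets of left and of right multiplication
operators. So the same basis is a cell basis for the ordinary product.

If $R$ is torsion-free, Proposition \ref{descent}(b) now gives (b). If $R$
contains an infinite field, we specialize $v$ to an element of that field at
which $g$ does not vanish.
\end{proof}

\begin{remark}
For a tabular algebra with trace and any connected ring $R$, the proof shows
that (c) implies (b) over the finite free extension $R[v]/(g-1)$ of $R$. We
do not know whether an extension is ever needed, for example when $R$ is a
finite field.
\end{remark}

\section{Conditions on the hypergroups alone}

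In \S3.1 and \S3.2, $R$ is a principal ideal domain of characteristic zero.
An algebra is called cellular if it is cellular with respect to some
involution.

\subsection{Real coefficients}

\begin{corollary}\label{real}
Suppose that $R\subseteq\RR$, and let $A$ be a tabular algebra with trace.
The following are equivalent:
\begin{enumerate}
\item[(a)] $A_R$ is cellular;
\item[(b)] $A_R$ is cellular with respect to $*$;
\item[(c)] every $R\ot\Gamma(\la)$ is standardly based;
\item[(d)] every $R\ot\Gamma(\la)$ is cellular;
\item[(e)] every $R\ot\Gamma(\la)$ is cellular with respect to
$x\mapsto\bar x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (c), and let $F\subseteq\RR$ be the field of fractions of $R$. By
Lemma \ref{split}, $F\ot\Gamma(\la)$ is a product of matrix algebras over
$F$. By \eqref{pos}, the hypergroup involution preserves each factor. On a
factor it is the adjoint involution of a symmetric or an alternating form.
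An alternating form would give $x\bar x=0$ for $x$ of rank one, contrary to
\eqref{pos}. So the involution has trace $\nu(\Gamma(\la))$, and (e) follows
from Proposition \ref{symm} and Lemma \ref{lift}.

Theorem \ref{converse} with $\alpha=1$ shows that (e) implies (b), and
Theorem \ref{main} shows that (a) implies (c). The implications from (b) to
(a), from (e) to (d), and from (d) to (c) are clear.
\end{proof}

\subsection{A family of test algebras}

\begin{definition}\label{test}
Let $(\Gamma,B)$ be a hypergroup, let $E=M_n(\Gamma)$, and let
$h_1,\dots,h_m\in E$ satisfy $h_j^*=h_j$. Put $\pi=v-1$, and let
$p_1,\dots,p_m$ be the primitive idempotents of $\A^m$. We define
$A(h_1,\dots,h_m)$ to be the $\A$-span in $\A\times\A^m\times(\A\ot E)$ of
the identity and the elements
\[
x_j=(0,\pi p_j,\pi h_j)\quad(1\le j\le m),\qquad
Y(X)=(0,0,\pi^2X)\quad(X\in E).
\]
\end{definition}

\begin{lemma}\label{testlemma}
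Let $A=A(h_1,\dots,h_m)$.
\begin{enumerate}
\item[(a)] $A$ is a tabular algebra with trace. One of its hypergroups is
$\Gamma$ and the others are trivial.
\item[(b)] The involutions of $A_R$ that satisfy \textup{(II)} are the
restrictions of the maps $1\times1\times\ka$, where $\ka$ is an involution
of $k\ot E$ with $\tr\ka=\nu(E)$ and $\ka(h_j)\equiv h_j$ modulo $\pi$ for
all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{gather*}
x_ix_j=\delta_{ij}\pi x_j+Y(h_ih_j-\delta_{ij}h_j),\qquad
Y(X)Y(X')=\pi^2Y(XX'),\\
x_jY(X)=\pi Y(h_jX),\qquad Y(X)x_j=\pi Y(Xh_j).
\end{gather*}
So $A$ is a subalgebra. Let $\Lambda$ be the chain $0<1<\dots<m+1$. The
layer at $0$ has hypergroup $\Gamma$, with $C_0=Y$. The other layers have
rank one, with basis elements $x_1,\dots,x_m,1$ in this order. The
involution is $1\times1\times*$. Axioms (A1)--(A4) can be read from the
displayed products, and the values of $\mathbf a$ on $1$, $x_j$ and
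$Y(be_{ST})$ are $0$, $1$ and $2$. Axiom (A5) holds with
\[
\tau(z_0,(z_j),X)=z_0+v^{-2}\sum_{j=1}^mz_j+v^{-4}\sum_St(X_{SS}).
\]
This proves (a).

The maps $r_\la$ are the coordinate projections. By Lemma \ref{layered}, an
involution satisfying (II) has the form $1\times1\times\ka$ over $R_g$, and
it preserves $A_R\cap(R_g\ot E)=\pi^2k\ot E$. So $\ka$ is an involution of
$k\ot E$. For any involution $\ka$ of $k\ot E$, the map $1\times1\times\ka$
sends $x_j$ to $x_j+(0,0,\pi(\ka(h_j)-h_j))$. It therefore preserves $A_R$
exactly when the congruences hold. Its trace is $m+1+\tr\ka$, whereas
$\nu(A)=m+1+\nu(E)$. This proves (b).
\end{proof}

\begin{theorem}\label{optimal}
For a hypergroup $\Gamma$, the following are equivalent:
\begin{enumerate}
\item[(a)] $R\ot\Gamma$ is cellular with respect to $x\mapsto\bar x$;
\item[(b)] $A_R$ is cellular for every tabular algebra $A$ with trace whose
hypergroups are all trivial or equal to $\Gamma$.
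\end{enumerate}
\end{theorem}

\begin{proof}
Statement (a) implies (b) by Theorem \ref{converse} with $\alpha=1$, which
is \cite[Theorem 2.1.1]{G1}.

Assume (b). In Definition \ref{test}, take $n=2$ and let the $h_j$ be
\[
e_{11},\qquad e_{22},\qquad be_{12}+\bar be_{21}\quad(b\in B).
\]
These generate the ring $E$. The algebra $A_R$ is cellular, so by Theorem
\ref{main}, $R\ot\Gamma$ is standardly based and there is an involution
$\ka$ as in Lemma \ref{testlemma}(b). At $v=1$, $\ka$ becomes an
anti-automorphism of $R\ot E$ that fixes every $h_j$, and so it becomes $*$.
Hence $*$ has trace $\nu(E)=2\nu(\Gamma)$ on $E$, which means that
$x\mapsto\bar x$ has trace $\nu(\Gamma)$ on $\Gamma$. Proposition
\ref{symm} and Lemma \ref{lift} now give (a).
\end{proof}

\begin{example}
Suppose that $R$ contains a root of unity of order $l\ge3$, and let $\Gamma$
be the group ring of the cyclic group of order $l$. Then $R\ot\Gamma$ is
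cellular with respect to the identity \cite[Example 1.3]{GL}. Inversion has
trace at most $2$, whereas $\nu(\Gamma)=l$. So the algebra used in the last
proof has cellular hypergroups over $R$, but it is not cellular with respect
to any involution.
\end{example}

\begin{example}
Theorem \ref{main} reaches algebras that \cite[Theorem 2.2.1]{GM} does not,
even when the hypergroups are cyclic groups. Let $\Gamma=\Z[z]/(z^3-1)$,
$R=\CC$ and $A=A(h)$, where
\[
h=\begin{pmatrix}0&1&z\\1&1&1\\z^{-1}&1&2\end{pmatrix}.
\]
The components of $h$ in $\CC\ot E=M_3(\CC)^3$ are Hermitian, and hence
diagonalizable. Transposition with respect to eigenbases is an involution of
trace $9=\nu(E)$ that fixes $h$. So $A_\CC$ is cellular, by Lemma
\ref{testlemma} and Theorem \ref{main}.

However, no involution that permutes the tabular basis satisfies (II). The
corresponding $\ka$ would permute the elements $z^ie_{ST}$, so it would fix
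$h$. It would fix the central element $z$ by Lemma \ref{FS}. It would
permute the idempotents $e_{SS}$, and so fix each of them, as the diagonal
entries of $h$ are distinct. Applying $\ka$ to the elements
$e_{SS}he_{TT}$ would give
\[
\ka(e_{12})=e_{21},\qquad\ka(e_{23})=e_{32},\qquad
\ka(ze_{13})=z^{-1}e_{31}.
\]
The first two equations imply that $\ka(ze_{13})=ze_{31}$, which contradicts
the third.
\end{example}

\subsection{The hypotheses of the main result}

\begin{example}\label{needtrace}
Condition (I) is not necessary for tabular algebras without trace. Let
$\Gamma=\Z[z]/(z^4-1)$, and let $A=\A1\oplus(\A\ot\Gamma)$, where the second
summand is given the zero product. This is a tabular algebra with two layers
and $|M(\la)|=1$ for both. It is cellular with respect to $*$, since the
basis of the lower layer can be arranged as a single cell
\[
\begin{pmatrix}C^1&C^z\\C^{z^3}&C^{z^2}\end{pmatrix}.
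\]
But $\Q\ot\Gamma$ is not split, so $\Gamma$ is not standardly based over
$\Z$, by Lemma \ref{split}.
\end{example}

\begin{example}
The hypothesis on $\Pic(k)$ cannot be omitted from Theorem \ref{main}(c).
Let $A=M_2(\A)$, which is tabular with trace \cite[Example 1.3.6]{G1}. Let
$R=\Z[\omega]$ with $\omega^2=-5$. Its class group has order two and is
generated by $\mathfrak a=(2,1+\omega)$, where $\mathfrak a^2=(2)$. The
matrix
\[
\theta=\begin{pmatrix}2&1+\omega\\1+\omega&\omega-1\end{pmatrix}
\]
has determinant $2$, and its entries generate $\mathfrak a$. So
$\io(X)=\theta X^\tp\theta^{-1}$ is an involution of $A_R$, and (I) and (II)
hold.

Suppose that there is a cell basis for $\io$, and set $v=1$. By Lemma
\ref{split} there is only one cell. Thus $c_{st}\theta=x_sy_t^\tp$ for bases
$(x_s)$ and $(y_t)$ of $F^2$, where $F=\Q(\omega)$. Since
$(c_{st}\theta)^\tp=c_{ts}\theta$, there is a scalar $a\in F^\times$ with
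$y_t=ax_t$ for both $t$. The lattice $Rx_1+Rx_2$ is stable under $M_2(R)$,
so it equals $\mathfrak bR^2$ for a fractional ideal $\mathfrak b$. The
entries of the matrices in $M_2(R)\theta$ now generate both $\mathfrak a$
and $a\mathfrak b^2$. The latter ideal is principal, a contradiction.
\end{example}

\section{Decorated Temperley--Lieb algebras}

\subsection{General results}

Let $(\Gamma,B)$ be a hypergroup. The algebra $P_n^\Gamma$ is spanned by
Temperley--Lieb diagrams on $2n$ points whose edges carry labels from
$\Gamma$, a diagram being multilinear in its labels. In a product, labels
are multiplied along oriented edges, and a loop labelled $x$ is replaced by
$(v+v^{-1})t(x)$; see \cite[\S3.3]{GM}.

By \cite[Theorem 3.2.3]{G2}, $P_n^\Gamma$ is tabular with trace. The poset
consists of the integers $0\le\la\le n$ with $n-\la$ even, and
\[
\Gamma(\la)=\Gamma^{\ot\la},\qquad |M(\la)|=m_\la|B|^{(n-\la)/2},
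\]
where $m_\la$ is the number of unlabelled half-diagrams with $\la$
propagating edges. The involution $*$ reflects a diagram and applies
$x\mapsto\bar x$ to its labels.

Part (a) below removes, for the rings in question, the assumption in
\cite[Theorem 4.1.3]{GM} that the involution permutes $B$. Geetha and
Goodman \cite{GeG} proved a related result for labelled Brauer diagrams.

\begin{corollary}\label{wreath}
Let $R$ be a principal ideal domain of characteristic zero.
\begin{enumerate}
\item[(a)] If $R\ot\Gamma$ is cellular with respect to any involution, then
$R\ot P_n^\Gamma$ is cellular.
\item[(b)] For odd $n$, $R\ot P_n^\Gamma$ is standardly based if and only if
$R\ot\Gamma$ is.
\item[(c)] For odd $n$ and $R\subseteq\RR$, $R\ot P_n^\Gamma$ is cellular if
and only if $R\ot\Gamma$ is.
\end{enumerate}
\end{corollary}

\begin{proof}
A tensor product of standard bases is a standard basis for the lexicographic
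order, and $\Gamma(1)=\Gamma$ occurs when $n$ is odd. So (b) follows from
Theorem \ref{main}(a), and (c) from Corollary \ref{real}.

For (a), let $\ka$ be the given involution. It has trace $\nu(\Gamma)$ and
preserves each simple factor of the split semisimple algebra obtained over
the field of fractions. As $t$ is a combination of the matrix traces of
these factors, $t\circ\ka=t$. The automorphism $x\mapsto\overline{\ka(x)}$
thus preserves $t$, and applying it to all labels gives an automorphism of
$R\ot P_n^\Gamma$. Composing with $*$, we obtain an involution $\io$ that
reflects a diagram and applies $\ka$ to its labels.

Only symmetric underlying diagrams contribute to $\tr\io$. In such a
diagram, each propagating edge contributes the factor
$\tr\ka=\nu(\Gamma)$, and each pair of interchanged edges contributes
$\tr(\ka^2)=|B|$. Hence
\[
\tr\io=\sum_\la m_\la|B|^{(n-\la)/2}\nu(\Gamma)^\la=\nu(P_n^\Gamma),
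\]
and Theorem \ref{main} applies.
\end{proof}

\subsection{A Frobenius group}

Let $G=\mathbb F_5\rtimes\mathbb F_5^\times$ and $\Gamma=\Z G$. All
automorphisms of $G$ are inner, and $G$ has characters that are not real. So
no involution that permutes $G$ fixes the centre of $\CC G$, and
\cite[Theorem 4.1.3]{GM} never applies to $\Gamma$ in characteristic zero.

\begin{proposition}
Let $n$ be odd and let $R$ be a principal ideal domain of characteristic
zero. Then $R\ot P_n^\Gamma$ is cellular if and only if $R$ contains
$\sqrt{-1}$ and $1/5$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive fifth root of unity. The ring $\Z[1/5,\zeta]$ is
a free Galois extension of $\Z[1/5]$ with group $\mathbb F_5^\times$. Hence
$RG\cong R[x]/(x^4-1)\times M_4(R)$ if $1/5\in R$. This algebra is cellular
if also $\sqrt{-1}\in R$, and Corollary \ref{wreath}(a) applies.

Conversely, suppose that $R\ot P_n^\Gamma$ is cellular. Then $RG$ has a
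standard chain by Corollary \ref{wreath}(b). The field of fractions $F$
splits $G$ by Lemma \ref{split}, so $\sqrt{-1}\in R$. Suppose that $5$ is
not a unit. After localizing, we may assume that $R$ is a discrete valuation
ring with $5$ in its maximal ideal.

Let $f_1,\dots,f_4$ be the primitive idempotents of $R\mathbb F_5^\times$,
and let $\psi_1,\dots,\psi_4$ be the corresponding linear characters of $G$.
Choose the remaining irreducible representation $\rho:FG\to M_4(F)$ so that
$\rho(f_a)=e_{aa}$. Let $\psi_a$, for $a\in T$, be the characters that come
after $\rho$ in the chain, and let $J\subseteq RG$ be their common kernel.
The quotient of the chain that belongs to $\rho$ is the lattice $\rho(J)$.
Write $\rho(J)=\bigoplus L_{ab}e_{ab}$, where the $L_{ab}$ are fractional
ideals. Since this bimodule has the form $\Delta\ot\nabla$, we have
\[
L_{aa}L_{bb}=L_{ab}L_{ba}.
\]

Let $u$ generate the normal subgroup $\mathbb F_5$. Then $f_a(RG)f_b$ is
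spanned by $f_af_b$ and $f_auf_b$. If $a\neq b$, then $f_auf_b\in J$, and
the product formula for Gauss sums gives
$\rho(u)_{ab}\,\rho(u)_{ba}=\pm5/16$. So $L_{ab}L_{ba}=5R$. On the other
hand, $\rho(u)_{aa}=-1/4$ and $\psi_a(u)=1$. So $L_{aa}=5R$ if $a\in T$, and
$L_{aa}=R$ otherwise. It follows that every two-element subset of
$\{1,2,3,4\}$ has exactly one element in $T$, which is impossible.
\end{proof}

\end{document}
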